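\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Pinned distances and isosceles triangles in typical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s' pinned distance problem asks how many distinct distances one can always find from a single, well-chosen point of an $n$-point set. A closely related classical problem asks how many isosceles triangles $n$ points can span. We determine the asymptotic answer to both questions for all norms on $\R^d$ outside a set of first Baire category.

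For such a norm, every set of $n$ points contains a point with $n-O(n^{2/3}\log^2 n)$ distinct distances to the others. Previous bounds were not linear in $n$, and our error term improves on the known one even when distances from all points are counted together. As a consequence, we find the order of magnitude in the distinct distances problem for graphs in typical norms, studied by Dewar, Frankl, Mansfield, Nixon, Passant and Warren.

We also show that for a typical norm the maximum number of isosceles triangles is $(\frac12+o(1))n^2$ if $d=2$ and $(\frac d2+o(1))n^2$ if $d\ge3$, and that $n$ points and $n$ spheres of arbitrary radii have only $O(n\log^2 n)$ incidences. The proofs use valuations to turn algebraic independence into a tree structure on the point set.
\end{abstract}

\section{Introduction}

\subsection{Pinned distances}

Let $\|\cdot\|$ be a norm on $\R^d$ and let $P\subseteq\R^d$ be a set of $n$ points. For $x\in P$, we write
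\[D_P(x)=\bigl|\{\|y-x\| : y\in P\setminus\{x\}\}\bigr|\]
for the number of distances \emph{pinned} at $x$. The pinned distance problem, a strengthening of the distinct distances problem of Erd\H{o}s \cite{Erdos}, asks how large $\max_{x\in P}D_P(x)$ has to be (see \cite[Chapter 5]{BMP} for its history). In the Euclidean plane, the square grid shows that this maximum can be $O(n/\sqrt{\log n})$. The lower bound $\Omega(n^{0.864})$ of Katz and Tardos \cite{KT} stood for over twenty years, and a recent preprint of OpenAI \cite{OAI} raises it to $n^{1-o(1)}$.

Matou\v{s}ek \cite{Mat} initiated the study of distance problems for \emph{most} norms, meaning all norms outside a meagre set (see Section \ref{sec:prelim}). Alon, Buci\'c and Sauermann \cite{ABS} proved that for most norms on $\R^d$, any $n$ points span at most $\frac d2 n\log_2 n$ unit distances and at least $n-O(n^{3/4})$ distinct distances. Their proof of the second bound works over the field generated by all the distances of $P$, and it needs the number of these distances to be below $n$. It therefore does not apply to the pinned problem, in which every point may come with its own set of distances.

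Pinned distances in typical norms were considered by Dewar, Frankl, Mansfield, Nixon, Passant and Warren \cite{DFMNPW}, who used the results of \cite{ABS} to obtain a bound that is linear up to logarithmic factors. Indeed, applying the unit distance bound to one distance at a time shows that the average of $D_P(x)$ is at least $(n-1)/(d\log_2 n)$. This approach cannot give a linear bound, because every norm admits $n$ points with $(\frac d2-o(1))n\log_2 n$ unit distances \cite{GST}. Our main result removes the logarithmic loss and gives the optimal constant.

\begin{thm}\label{thm:pinned}
Fix $d\ge2$. For most norms on $\R^d$, every set $P$ of $n\ge2$ points contains a point $x$ with
\[D_P(x)\ge n-O(n^{2/3}\log^2 n).\]
\end{thm}

Here and below, the implied constants depend only on $d$, and a single meagre set of norms is excluded for all $n$ and $P$. Since $D_P(x)\le n-1$, Theorem \ref{thm:pinned} settles the pinned distance problem for typical norms asymptotically. It also improves the error term in the unpinned bound of \cite{ABS}. Some power of $n$ has to be lost, whatever the norm. Indeed, let $u,v$ be non-parallel unit vectors and let $P=\{iu+jv: 1\le i,j\le m\}$, so that $n=m^2$. The $2(m-1)$ other points in the row and column of any $x\in P$ give at most $m-1$ distances from $x$, and hence $D_P(x)\le n-\sqrt n$.

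Two well-known variants of the problem concern the sum of $D_P(x)$ over all points, and sets with no three points on a line (see \cite[Chapter 5]{BMP}). We obtain asymptotically tight answers for these too.

\begin{thm}\label{thm:average}
Fix $d\ge2$. For most norms on $\R^d$, every set $P$ of $n\ge2$ points satisfies
\[\sum_{x\in P}D_P(x)\ge \frac34n^2-O(n^{3/2}\log^3 n).\]
If no three points of $P$ are collinear, then $\sum_{x\in P}D_P(x)\ge n^2-O(n\log^3 n)$.
\end{thm}

The constant $3/4$ is attained in every norm by an arithmetic progression, whose $i$-th point has exactly $\max\{i-1,n-i\}$ pinned distances.

The motivation in \cite{DFMNPW} was the following extension of the distinct distances problem. For a connected graph $G$ on $k$ vertices, let $D_P(G)$ be the number of distinct edge-length vectors $(\|f(a)-f(b)\|)_{ab\in E(G)}$ of maps $f:V(G)\to P$. An arithmetic progression has $D_P(G)\le kn^{k-1}$, and it is shown in \cite{DFMNPW} that for most norms this is optimal up to a polylogarithmic factor. We show that it is optimal up to a factor depending only on $k$.

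\begin{cor}\label{cor:graphs}
Fix $d\ge2$. For most norms on $\R^d$, every set $P$ of $n$ points and every connected graph $G$ on $k$ vertices satisfy $D_P(G)\ge\bigl((\frac12-o(1))n\bigr)^{k-1}$, where the $o(1)$-term depends only on $d$ and $n$.
\end{cor}

\subsection{Isosceles triangles}

By an isosceles triangle we mean three non-collinear points, one of which has the same distance to the other two. Many bounds on pinned distances are proved by counting such triangles. Pach and Tardos \cite{PT} showed that $n$ points in the Euclidean plane span $O(n^{2.137})$ of them. In Euclidean spaces of dimension at least three there can be $\Omega(n^3)$, as one sees by placing half of the points on a circle and the rest on its axis.

Let $T_{\|\cdot\|}(n)$ be the maximum number of isosceles triangles spanned by $n$ points in the norm $\|\cdot\|$. A point together with $n-1$ points on a half-circle around it shows that $T_{\|\cdot\|}(n)\ge\binom{n-1}2$ for every norm. For typical norms this turns out to be asymptotically optimal in the plane, and optimal up to a factor of exactly $d$ in higher dimensions.

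\begin{thm}\label{thm:isosceles}
Fix $d\ge2$, and let $\kappa=1$ if $d=2$ and $\kappa=d$ if $d\ge3$. For most norms on $\R^d$, we have
\[T_{\|\cdot\|}(n)=\frac\kappa2\, n^2+O\bigl(n^{2-1/(d+3)}\bigr).\]
\end{thm}

The lower bound for $d\ge 3$ is immediate from a theorem of Greilhuber, Schildkraut and Tidor \cite{GST}, so our contribution is the upper bound.

\subsection{Point--sphere incidences}

A sphere is a set of the form $\{y:\|y-x\|=\rho\}$ with $\rho>0$. The unit distance bounds of \cite{Mat,ABS} say that in a typical norm, points and spheres \emph{of one radius} have an almost linear number of incidences. For Theorem \ref{thm:isosceles} we need to allow all radii at once, and this costs only one more logarithm. For comparison, $n$ points and $n$ Euclidean circles can have $\Omega(n^{4/3})$ incidences (see \cite[Chapter 7]{BMP}).

\begin{thm}\label{thm:incidences}
Fix $d\ge2$. For most norms on $\R^d$, any $n$ points and $m$ distinct spheres of arbitrary radii have $O\bigl((m+n)\log^2(m+n)\bigr)$ incidences.
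\end{thm}

\section{Proof overview}

All our upper bounds on repeated distances rest on one property of a typical norm: the coordinates of any $k$ pairwise non-parallel unit vectors have transcendence degree at least $k$. The idea that each new unit vector must cost a new parameter is due to Matou\v{s}ek \cite{Mat} and to Alon, Buci\'c and Sauermann \cite{ABS}, who proved versions of it for linear dependencies. We include a short proof of the form that we need.

To exploit this property, we choose a valuation on $\R$ that gives linearly independent values to certain algebraically independent numbers. The valuation organises a finite point set into a tree. The heavy--light decomposition of this tree then equips each point with a list of at most $\log_2 n$ values, in such a way that the value of any difference $x-y$ appears in the list of $x$ or in that of $y$. A first consequence is that lines whose directions have algebraically independent slopes can join only $O(n\log^2 n)$ consecutive pairs of points. After a lifting to $\R^{d+1}$, this already yields Theorem \ref{thm:incidences}.

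For Theorem \ref{thm:pinned}, note that a point $x$ can lose distances in two ways: it can be the midpoint of two other points, or the apex of an isosceles triangle. The first loss is below $t$ if $x$ is among the $t$ leftmost points. The main task is to show that the second loss, summed over any $t$ points, is $O(n\sqrt t\log^3 n)$. Taking $t$ close to $n^{2/3}$ then proves the theorem.

The bound on independent slopes shows that the slopes of the popular directions generate a field of small transcendence degree. The parameters must therefore come from the \emph{lengths} of vectors in these directions, and we can pick a valuation that ignores the slopes and separates the lengths. Now consider an isosceles triangle. If the values of both legs are in the list of the apex, then one leg has one of only $\log_2^2 n$ directions. Otherwise, some leg lies on one of only $\log_2 n$ lines through its other endpoint. Both cases are rare, unless a leg lies on a line containing many of the $t$ apexes. There are few such lines, and we treat them one at a time, using the slopes of the bases of the triangles.

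Valuations were recently combined with an isoperimetric inequality for grids by Adiprasito and Buci\'c \cite{AB}, in order to count the $\ell_p$ unit vectors in a rational subspace. Here they are applied to the point set itself.

\medskip
\noindent\textbf{Organisation.} Section \ref{sec:prelim} collects the algebraic tools and contains the Baire category argument. Section \ref{sec:slopes} deals with lines of independent slopes. We prove Theorems \ref{thm:pinned} and \ref{thm:average} and Corollary \ref{cor:graphs} in Section \ref{sec:pinned}, and Theorems \ref{thm:isosceles} and \ref{thm:incidences} in Section \ref{sec:spheres}. Section \ref{sec:conclusion} lists some open problems.

\section{Algebraic preliminaries}\label{sec:prelim}

\subsection{Background}

From now on, logarithms are to base $2$. We write $\|\cdot\|_2$ for the Euclidean norm. The set of norms on $\R^d$ carries the topology of uniform convergence on bounded sets, which is also the topology given by the Hausdorff distance between unit balls. A property holds for \emph{most} norms if the norms violating it are covered by countably many nowhere dense sets. The space of norms is a Baire space, so the remaining norms are dense.

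A \emph{direction} is a one-dimensional subspace $\theta=\R v$ of $\R^d$. Its \emph{slopes} are the ratios $v_j/v_h$ of coordinates of $v$ with $v_h\ne0$. Every direction is spanned by a vector all of whose coordinates are slopes of that direction.

For a set $A\subseteq\R$, we write $\trdeg A$ for the transcendence degree of $\Q(A)$ over $\Q$. The following is Rado's theorem \cite{Rado}, applied to the matroid of algebraic independence.

\begin{fact}\label{fact:rado}
Let $A_1,\dots,A_k\subseteq\R$ be finite sets with $\trdeg\bigcup_{i\in I}A_i\ge|I|$ for all $I\subseteq\{1,\dots,k\}$. Then one can choose $a_i\in A_i$ so that $a_1,\dots,a_k$ are distinct and algebraically independent over $\Q$.
\end{fact}

A \emph{valuation} on $\R$ is a map $\val:\R\to\Gamma\cup\{\infty\}$, where $\Gamma$ is an ordered abelian group, such that $\val(a)=\infty$ exactly when $a=0$, and
\[\val(ab)=\val(a)+\val(b),\qquad \val(a+b)\ge\min\{\val(a),\val(b)\}.\]
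The inequality is an equality when $\val(a)\neq\val(b)$. For a vector $v$, let $\val(v)$ be the smallest value of one of its coordinates. Vectors satisfy the same inequality, with the same case of equality, and $\val(\lambda v)=\val(\lambda)+\val(v)$ for $\lambda\in\R$.

\begin{fact}\label{fact:val}
Let $a_1,\dots,a_k\in\R$ be algebraically independent over a subfield $F\subseteq\R$. Then there is a valuation on $\R$ which vanishes on $F\setminus\{0\}$ and for which $\val(a_1),\dots,\val(a_k)$ are linearly independent over $\mathbb Z$.
\end{fact}

To see this, send each non-zero polynomial in $F[a_1,\dots,a_k]$ to its lexicographically smallest exponent vector in $\mathbb Z^k$. This defines a valuation on $F(a_1,\dots,a_k)$, and by Chevalley's theorem it extends to $\R$, possibly with a larger value group (see \cite[Section 3.1]{EP}).

Finally, we need a standard estimate for lines containing many points.

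\begin{fact}\label{fact:rich}
Let $Y\subseteq\R^d$ be a set of $s\ge1$ points. At most $\sqrt s$ lines $L$ satisfy $|L\cap Y|\ge2\sqrt s$, and the sum of $|L\cap Y|$ over these lines is at most $2s$.
\end{fact}

Indeed, any $r$ such lines satisfy $2r\sqrt s\le\sum|L\cap Y|\le s+\binom r2$. This fails for $r=\lfloor\sqrt s\rfloor+1$, and for $r\le\sqrt s$ it gives the second assertion.

\subsection{Generic norms}

Call a norm on $\R^d$ \emph{generic} if, for every $k$, the set of coordinates of any $k$ pairwise non-parallel unit vectors has transcendence degree at least $k$.

\begin{lem}\label{lem:generic}
Most norms on $\R^d$ are generic.
\end{lem}

\begin{proof}
Fix $k$, and let $\Omega\subseteq(\R^d)^k$ be the open set of tuples $u=(u_1,\dots,u_k)$ of non-zero, pairwise non-parallel vectors. Using bump functions on projective space, we find for every point of $\Omega$ a compact neighbourhood $K\subseteq\Omega$ and functions $\phi_1,\dots,\phi_k:\R^d\to\R$, smooth away from the origin, such that $\phi_i(\lambda v)=|\lambda|\phi_i(v)$ for all $\lambda$ and $v$, and
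\[\phi_i(u_i)=\|u_i\|_2,\qquad \phi_i(u_j)=0\quad\text{for all }u\in K\text{ and }j\ne i.\]
Countably many such sets $K$ cover $\Omega$.

A tuple whose coordinates have transcendence degree below $k$ lies in the set $Z$ of real points of an algebraic variety of dimension below $k$ defined over $\Q$. There are countably many such sets $Z$, and each has $k$-dimensional Hausdorff measure zero. It is therefore enough to show that for fixed $K$ and $Z$, the set $\mathcal N$ of norms for which some tuple in $K\cap Z$ consists of unit vectors is nowhere dense. As $K\cap Z$ is compact, $\mathcal N$ is closed, so we only need to approximate a given norm $\|\cdot\|$ by norms outside $\mathcal N$.

Let $\eps>0$. For all sufficiently small $s\in\R^k$, the function $\eps\|\cdot\|_2+\sum_is_i\phi_i$ is a norm. Indeed, it is absolutely homogeneous, and at each $v\ne0$ it is positive and has a Hessian that is positive definite on $v^\perp$ and has $v$ in its kernel. Hence
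\[\|v\|_{(s)}=\|v\|+\eps\|v\|_2+\sum_{i=1}^ks_i\phi_i(v)\]
is a norm as well. If it belongs to $\mathcal N$, then some $u\in K\cap Z$ satisfies
\[s_i=\frac{1-\|u_i\|}{\|u_i\|_2}-\eps\qquad\text{for }i=1,\dots,k.\]
Thus $s$ lies in a Lipschitz image of $K\cap Z$, which has Lebesgue measure zero in $\R^k$. Choosing first $\eps$ small, and then $s$ small and outside this image, completes the proof.
\end{proof}

\section{Point sets and lines with independent slopes}\label{sec:slopes}

Given a finite set $P\subseteq\R^d$, the \emph{weight} of a direction $\theta$ is
\[w(\theta)=\sum_L\bigl(|L\cap P|-1\bigr),\]
where $L$ runs over the lines of direction $\theta$ that meet $P$. Equivalently, $w(\theta)$ is the number of pairs of points of $P$ that are consecutive on such a line. Note that $w(\theta)<|P|$. The aim of this section is the following lemma, in which no norm appears. It is close in spirit to the result of Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n} \cite{MPS} on discrete X-rays in generic directions.

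\begin{lem}\label{lem:slopes}
Let $P\subseteq\R^d$ be a set of $n\ge2$ points. Let $\theta_1,\dots,\theta_k$ be directions, not necessarily distinct, and let $\sigma_i$ be a slope of $\theta_i$. If $\sigma_1,\dots,\sigma_k$ are distinct and algebraically independent over $\Q$, then
\[w(\theta_1)+\dots+w(\theta_k)=O(n\log^2 n).\]
\end{lem}

The proof has two ingredients. The first is a form of the heavy--light decomposition of Sleator and Tarjan \cite{ST}, and we will use it again in the next section.

\begin{lem}\label{lem:lists}
Let $\val$ be a valuation on $\R$, and let $P\subseteq\R^d$ be a set of $n\ge 1$ points, where $d\ge1$. One can assign to each $x\in P$ a set $R(x)\subseteq P\setminus\{x\}$ of size at most $\log n$ so that the following holds, with $V(x)=\{\val(x-r):r\in R(x)\}$. For every ordered pair $(x,y)$ of distinct points of $P$,
\begin{itemize}
\item[(i)] $\val(x-y)\in V(x)$, or
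\item[(ii)] some $r\in R(y)$ satisfies $\val(x-r)>\val(x-y)=\val(y-r)$.
\end{itemize}
In particular, $\val(x-y)\in V(x)\cup V(y)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $\gamma$ be the smallest value of a difference of two points of $P$. The relation $\val(x-y)>\gamma$ is an equivalence relation on $P$ with at least two classes, and any two points in different classes satisfy $\val(x-y)=\gamma$. Let $C$ be a largest class and fix $r\in C$. Apply the induction hypothesis to each class, and then add $r$ to $R(x)$ for every $x\notin C$. The class of such a point has size at most $n/2$, so we still have $|R(x)|\le\log n$.

It remains to consider $x$ and $y$ in different classes. If $x\notin C$, then $\val(x-y)=\gamma=\val(x-r)$, which gives (i). If $x\in C$, then $r\in R(y)$ and $\val(x-r)>\gamma$, which gives (ii).
\end{proof}

The second ingredient is a crude version of the edge-isoperimetric inequality for grids \cite{BL}. A similar statement plays a central role in \cite{ABS}.

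\begin{lem}\label{lem:grid}
Let $e_1,\dots,e_k$ be linearly independent elements of an ordered abelian group $\Gamma$. Let $G$ be a multigraph on $m\ge1$ vertices, with edges coloured by $1,\dots,k$, in which no vertex meets more than two edges of the same colour. Suppose that there is a map $f:V(G)\to\Gamma$ such that $f(a)-f(b)=\pm e_i$ for every edge $ab$ of colour $i$. Then $G$ has at most $2m\log m$ edges.
\end{lem}

\begin{proof}
We use induction on $m$, and may assume that $G$ has an edge, say of colour $i$. Choose a $\Q$-linear map $\pi:\Gamma\otimes\Q\to\Q$ with $\pi(e_i)=1$ and $\pi(e_j)=0$ for $j\ne i$. Split the vertices into two parts by a threshold for $\pi\circ f$ that separates the ends of this edge, and let $m_1\le m_2$ be the sizes of the parts. Only edges of colour $i$ join the two parts, so there are at most $2m_1$ such edges. Since $2m_1\le m$, the total number of edges is at most
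\[2m_1+2m_1\log m_1+2m_2\log m_2=2m_1\log(2m_1)+2m_2\log m_2\le2m\log m.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:slopes}]
By Fact \ref{fact:val}, there is a valuation for which the values $e_i=\val(\sigma_i)$ are linearly independent. Apply Lemma \ref{lem:lists} in dimension one to each of the $d$ coordinate projections of $P$. Taking unions, we obtain for each $x\in P$ a set $W(x)\subseteq\Gamma$ of size at most $d\log n$ such that
\[\val(x_j-y_j)\in W(x)\cup W(y)\qquad\text{whenever }x,y\in P\text{ and }x_j\ne y_j.\]
We define a multigraph $G$ whose vertices are the pairs $(x,\gamma)$ with $x\in P$ and $\gamma\in W(x)$, and we set $f(x,\gamma)=\gamma$.

Let $x,y\in P$ be consecutive on a line of direction $\theta_i$. Then $\sigma_i=(x_j-y_j)/(x_h-y_h)$ for some $j$ and $h$, where the numerator is non-zero because $\sigma_i\neq 0$. So $G$ has vertices $(x',\val(x_j-y_j))$ and $(x'',\val(x_h-y_h))$ with $x',x''\in\{x,y\}$. Choose one such pair of vertices and join them by a new edge of colour $i$. The values of $f$ at its ends differ by $e_i$.

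Doing this for all $i$ and all consecutive pairs creates $\sum_iw(\theta_i)$ edges. A point of $P$ lies in at most two consecutive pairs of a given direction, so each vertex meets at most two edges of each colour. As $G$ has at most $dn\log n$ vertices, the result follows from Lemma \ref{lem:grid}.
\end{proof}

\section{Proofs of Theorems \ref{thm:pinned} and \ref{thm:average}: few pinned distances repeat}\label{sec:pinned}

By Lemma \ref{lem:generic}, we may fix a generic norm on $\R^d$ for the whole section. Let $P$ be a set of $n\ge2$ points.

For a sphere $S$ with centre $x$, let $j(S)$ be the number of lines through $x$ that meet $S\cap P$. For $x\in P$, put
\[g(x)=\sum_S\bigl(j(S)-1\bigr),\]
where $S$ runs over the $D_P(x)$ spheres centred at $x$ that meet $P$. Also let $\mu(x)$ be the number of unordered pairs of distinct points of $P$ with midpoint $x$. A line through $x$ meets each of these spheres in two points, and their midpoint is $x$. Hence $\sum_Sj(S)=n-1-\mu(x)$, that is,
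\begin{equation}\label{eq:loss}
D_P(x)=n-1-\mu(x)-g(x).
\end{equation}
The quantity $\mu(x)$ does not depend on the norm and is easy to control. The following bound on $g$ is the heart of the paper.

\begin{prop}\label{prop:main}
Every subset $X\subseteq P$ of size $t\ge1$ satisfies
\[\sum_{x\in X}g(x)=O\bigl(n\sqrt t\log^3 n\bigr).\]
If no three points of $P$ are collinear, then $\sum_{x\in P}g(x)=O(n\log^3 n)$.
\end{prop}

A \emph{wedge} consists of a point $x\in P$, called its \emph{apex}, and an unordered pair $\{y,z\}\subseteq P$ such that $x,y,z$ are not collinear and $\|y-x\|=\|z-x\|$. Its \emph{legs} are the ordered pairs $(x,y)$ and $(x,z)$. We deduce Proposition \ref{prop:main} from two lemmas. The first will handle the lines that contain many points of $X$, and the second all other lines.

\begin{lem}\label{lem:oneline}
For every line $L$, there are $O(n\log^2 n)$ wedges with a leg on $L$.
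\end{lem}

\begin{proof}
There are two unit vectors parallel to $L$. So it suffices to fix one of them, say $u_0$, and to count the triples $(x,y,z)\in P^3$ with $x,z\in L$ and $y\notin L$ such that
\[z-x=\rho u_0\qquad\text{and}\qquad y-x=\rho u\]
for some $\rho>0$ and some unit vector $u$. Let $N(u)$ be the number of these triples with a given $u$. Once $u$ is fixed, $y$ determines the triple, since $x$ is the point where $y+\R u$ meets $L$. Moreover, each of the lines $y+\R u$ and $y+\R(u-u_0)$ contains a point of $P\cap L$, while $y\notin L$. It follows that
\begin{equation}\label{eq:twoweights}
N(u)\le\min\bigl\{w(\R u),\,w(\R(u-u_0))\bigr\}<n.
\end{equation}
Let $U$ contain, from each pair $\pm u$ with $N(u)+N(-u)>0$, one vector with the larger value of $N$. The vectors of $U$ are pairwise non-parallel, and the number of triples is at most $2\sum_{u\in U}N(u)$.

For $u\in U$, let $A_u$ consist of the slopes of $\R u$, the slopes of $\R(u-u_0)$ and the coordinates of $u_0$. Since $u$ is not parallel to $u_0$, it is the unique common point of the lines $\R u$ and $u_0+\R(u-u_0)$. Both lines are defined over $\Q(A_u)$, so the coordinates of $u$ lie in $\Q(A_u)$. As the norm is generic, Fact \ref{fact:rado} provides distinct, algebraically independent elements $a_u\in A_u$ for $u\in U$.

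At most $d$ of these elements are coordinates of $u_0$, and the corresponding vectors $u$ contribute at most $dn$ to $\sum_{u\in U}N(u)$. Every other $a_u$ is a slope of one of the two directions in \eqref{eq:twoweights}. By Lemma \ref{lem:slopes}, these vectors contribute $O(n\log^2 n)$.
\end{proof}

\begin{lem}\label{lem:poor}
Let $X\subseteq P$ have size $t$, and suppose that no line contains more than $b$ points of $P$. Let $\T$ be a family of wedges with apexes in $X$, in which no leg is used more than twice, and in which every leg lies on a line containing at most $a$ points of $X$. Then
\[|\T|=O\bigl((an+t\min\{b,\sqrt n\})\log^3 n\bigr).\]
\end{lem}

\begin{proof}
In this proof, a leg always means a leg of a member of $\T$. A line $L$ meeting $P$ carries at most $a(|L\cap P|-1)$ legs. Hence
\begin{equation}\label{eq:legs}
\text{at most }a\cdot w(\theta)\text{ legs have direction }\theta.
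\end{equation}
The direction of a leg has weight between $1$ and $n$. For a power of two $w$ with $1\le w\le n$, let $\T_w\subseteq\T$ consist of the wedges for which the smaller of the weights of the two leg directions lies in $[w,2w)$. There are $O(\log n)$ choices of $w$, so it suffices to fix one and prove that
\begin{equation}\label{eq:goal}
|\T_w|=O\bigl((an+t\min\{b,\sqrt n\})\log^2 n\bigr).
\end{equation}

Let $\Theta$ be the finite set of directions of weight at least $w$. Let $\Theta_0\subseteq\Theta$ consist of those of weight at least $2w$, and put $\Theta_1=\Theta\setminus\Theta_0$. Each wedge in $\T_w$ has both leg directions in $\Theta$ and at least one of them in $\Theta_1$.

Let $E$ be the field generated over $\Q$ by all slopes of all directions in $\Theta$. For $\theta\in\Theta$, choose a vector $v_\theta\in E^d$ spanning $\theta$, and put $\nu_\theta=\|v_\theta\|$. Let $F=E(\nu_\theta:\theta\in\Theta_0)$. Finally, choose $\Theta_2\subseteq\Theta_1$ so that the family $(\nu_\theta)_{\theta\in\Theta_2}$ is a transcendence basis of $F(\nu_\theta:\theta\in\Theta_1)$ over $F$.

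\begin{claim}\label{claim:exceptional}
There are $O(an\log^2 n)$ legs with direction in $\Theta_1\setminus\Theta_2$.
\end{claim}

\begin{proof}
Let $\tau=\trdeg E$. The field $E$ has a transcendence basis consisting of slopes of directions in $\Theta$, so Lemma \ref{lem:slopes} gives $\tau w=O(n\log^2 n)$.

The vectors $v_\theta/\nu_\theta$ for $\theta\in\Theta$ are pairwise non-parallel unit vectors, and their coordinates lie in $F(\nu_\theta:\theta\in\Theta_1)$. Since the norm is generic,
\[|\Theta|\le\trdeg F+|\Theta_2|\le\tau+|\Theta_0|+|\Theta_2|.\]
Thus $|\Theta_1\setminus\Theta_2|\le\tau$. Each direction in $\Theta_1$ has weight below $2w$, so by \eqref{eq:legs} there are at most $2aw\tau=O(an\log^2 n)$ legs as in the claim.
\end{proof}

By Fact \ref{fact:val}, there is a valuation vanishing on $F\setminus\{0\}$ such that the values $e_\theta=\val(\nu_\theta)$ for $\theta\in\Theta_2$ are linearly independent. For $\theta\in\Theta_0$ we have $\nu_\theta\in F$, and we put $e_\theta=\val(\nu_\theta)=0$. Note also that $\val(v_\theta)=0$ for all $\theta\in\Theta$. Apply Lemma \ref{lem:lists} to $P$ with this valuation, obtaining sets $R(x)$ and $V(x)$. Call a leg $(x,y)$ \emph{listed} if $\val(x-y)\in V(x)$.

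\begin{claim}\label{claim:unlisted}
At most $an\log n$ legs with direction in $\Theta$ are not listed.
\end{claim}

\begin{proof}
Each such leg $(x,y)$ satisfies alternative (ii) of Lemma \ref{lem:lists} for some $r\in R(y)$. There are at most $n\log n$ choices for $(y,r)$, so it is enough to show that all the legs belonging to one choice lie on a single line through $y$.

Suppose instead that two of them, $(x,y)$ and $(x',y)$, have different directions $\theta,\theta'\in\Theta$. Put $\gamma=\val(y-r)$. Both $x-r$ and $x'-r$ have value greater than $\gamma$, and therefore $\val(x-x')>\gamma$. Writing $x-y=\lambda v_\theta$, we have $\val(\lambda)=\val(x-y)=\gamma$. The vectors $v_\theta,v_{\theta'}\in E^d$ are linearly independent, so some linear form $\psi$ with coefficients in $E$ satisfies $\psi(v_\theta)=1$ and $\psi(v_{\theta'})=0$. Then
\[\lambda=\psi(x-y)-\psi(x'-y)=\psi(x-x').\]
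The non-zero coefficients of $\psi$ have value $0$, so $\val(\lambda)\ge\val(x-x')>\gamma$, a contradiction.
\end{proof}

Delete from $\T_w$ every wedge with a leg counted in Claim \ref{claim:exceptional} or Claim \ref{claim:unlisted}. As no leg is used more than twice, this removes $O(an\log^2 n)$ wedges. In each remaining wedge, both legs are listed and have directions in $\Theta_0\cup\Theta_2$, and at least one has its direction in $\Theta_2$. Choose such a leg and call it the \emph{main leg} of the wedge.

\begin{claim}\label{claim:main}
For each $x\in X$, the main legs of the remaining wedges with apex $x$ have at most $\log^2 n$ different directions.
\end{claim}

\begin{proof}
Consider such a wedge, with main leg $(x,y)$ of direction $\theta$ and other leg $(x,z)$ of direction $\theta'$, and let $\rho$ be the common length of the legs. Then $x-y=\pm(\rho/\nu_\theta)v_\theta$ and $x-z=\pm(\rho/\nu_{\theta'})v_{\theta'}$, so
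\[e_\theta-e_{\theta'}=\val(x-z)-\val(x-y)\in V(x)-V(x).\]
Since $\theta'\ne\theta$, the element $e_{\theta'}$ is either zero or another member of the independent family indexed by $\Theta_2$. Hence $e_\theta-e_{\theta'}$ determines $\theta$. The claim follows, as $|V(x)-V(x)|\le\log^2 n$.
\end{proof}

Let $\mathcal F$ be the set of pairs $(x,L)$ such that some main leg $(x,y)$ lies on the line $L$. By Claim \ref{claim:main}, we have $|\mathcal F|\le t\log^2 n$. The number of main legs is at most $\sum_{(x,L)\in\mathcal F}|L\cap P|$. The pairs with $|L\cap P|<2\sqrt n$ contribute at most $2t\min\{b,\sqrt n\}\log^2 n$ to this sum. Each line occurs in at most $a$ pairs, so by Fact \ref{fact:rich} the other pairs contribute at most $2an$. Every main leg belongs to at most two wedges, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For each $x\in X$ and each sphere $S$ centred at $x$ that meets $P$, pick points $y_1,\dots,y_{j(S)}\in S\cap P$ on distinct lines through $x$. Form the wedges with apex $x$ and pairs $\{y_i,y_{i+1}\}$ for $1\le i<j(S)$. Altogether this gives $\sum_{x\in X}g(x)$ wedges, and no leg is used more than twice.

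By Fact \ref{fact:rich}, at most $\sqrt t$ lines contain $2\sqrt t$ or more points of $X$. By Lemma \ref{lem:oneline}, there are $O(n\sqrt t\log^2 n)$ wedges with a leg on one of these lines. To the other wedges we apply Lemma \ref{lem:poor} with $a=2\sqrt t$ and $b=n$. Since $t\sqrt n\le n\sqrt t$, their number is $O(n\sqrt t\log^3 n)$.

If no three points of $P$ are collinear, we take $X=P$ and apply Lemma \ref{lem:poor} to the whole family, with $a=b=2$.
\end{proof}

\begin{rem}
The first bound in Proposition \ref{prop:main} is tight up to the logarithmic factor. Let $u,v$ be non-parallel unit vectors, let $\ell\ge2s$, and take
\[P=\{iu+jv: 1\le i,j\le\ell,\ \min\{i,j\}\le s\},\qquad X=\{iu+jv:1\le i,j\le s\}.\]
Then $n\le2s\ell$ and $t=s^2$. Each $x\in X$ has $g(x)\ge\ell-s$, so $\sum_{x\in X}g(x)\ge n\sqrt t/4$.
\end{rem}

\begin{proof}[Proof of Theorems \ref{thm:pinned} and \ref{thm:average}]
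Choose a linear functional that is injective on $P$, and list the points as $x_1,\dots,x_n$ in increasing order of its values. A pair with midpoint $x_i$ has one point before $x_i$ and one after it, and different pairs are disjoint. Hence $\mu(x_i)\le\min\{i-1,n-i\}$, and \eqref{eq:loss} gives
\begin{equation}\label{eq:profile}
D_P(x_i)\ge\max\{i-1,n-i\}-g(x_i).
\end{equation}

For Theorem \ref{thm:pinned}, let $t=\lceil n^{2/3}\log^2 n\rceil$. We may assume that $t\le n$, as the statement is trivial otherwise. By Proposition \ref{prop:main}, some $i\le t$ satisfies $g(x_i)=O(nt^{-1/2}\log^3 n)=O(n^{2/3}\log^2 n)$. For this $i$, we get $D_P(x_i)\ge n-t-g(x_i)\ge n-O(n^{2/3}\log^2 n)$.

For the first part of Theorem \ref{thm:average}, sum \eqref{eq:profile} over all $i$. We have $\sum_i\max\{i-1,n-i\}=\frac34n^2-O(n)$, and Proposition \ref{prop:main} with $X=P$ bounds $\sum_ig(x_i)$. If no three points are collinear, then $\mu(x)=0$ for all $x$, so the second part follows from \eqref{eq:loss} and the second bound in Proposition \ref{prop:main}.
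\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graphs}]
Let $P'=\{x\in P:g(x)\le n^{3/4}\}$. Proposition \ref{prop:main} shows that $|P\setminus P'|=O(n^{3/4}\log^3 n)$. By \eqref{eq:profile}, there is an integer $h=(\frac12-o(1))n$ such that for each $x\in P'$ we can fix a set $Y(x)\subseteq P'$ of $h$ points at distinct distances from $x$.

Order the vertices of $G$ as $a_1,\dots,a_k$ so that each $a_i$ with $i\ge2$ has an earlier neighbour $a_i'$. Fix $f(a_1)\in P'$, and choose $f(a_i)\in Y(f(a_i'))$ for $i=2,\dots,k$ in turn. This produces $h^{k-1}$ maps. If two of them first differ at $a_i$, then they give different lengths to the edge $a_ia_i'$. Hence $D_P(G)\ge h^{k-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:isosceles} and \ref{thm:incidences}: spheres through many points}\label{sec:spheres}

We again fix a generic norm on $\R^d$. The incidence bound comes first, since it is needed for counting triangles.

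\subsection{Incidences}

\begin{proof}[Proof of Theorem \ref{thm:incidences}]
Represent each point $y$ by $(y,0)\in\R^{d+1}$, and the sphere with centre $x$ and radius $\rho$ by $(x,-\rho)\in\R^{d+1}$. This gives a set of $m+n$ distinct points in $\R^{d+1}$, and we take weights with respect to this set. If $y$ lies on the sphere with centre $x$ and radius $\rho$, then
\[(y,0)-(x,-\rho)=\rho\cdot(u,1)\]
for a unit vector $u$. Let $N(u)$ be the number of incidences giving rise to $u$. A line of direction $\R(u,1)$ contains only one point with last coordinate zero, and so $N(u)\le w(\R(u,1))$.

From each pair $\pm u$ with $N(u)+N(-u)>0$, keep one vector with the larger value of $N$. The vectors kept are pairwise non-parallel and account for at least half of the incidences. Since the norm is generic, Fact \ref{fact:rado} lets us choose one coordinate of each of them so that the chosen numbers are distinct and algebraically independent. Every coordinate of $u$ is a slope of $\R(u,1)$, so the theorem follows from Lemma \ref{lem:slopes} in dimension $d+1$.
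\end{proof}

\subsection{Isosceles triangles}

The constant $\kappa$ in Theorem \ref{thm:isosceles} comes from the next lemma.

\begin{lem}\label{lem:common}
Any $\kappa+1$ distinct spheres have $O(1)$ common points.
\end{lem}

\begin{proof}
First let $d=2$. If the unit circle contained a segment, then the rational convex combinations of its endpoints would be infinitely many pairwise non-parallel unit vectors with coordinates in a finitely generated field. So a generic norm is strictly convex. It is well known that in a strictly convex normed plane, two distinct circles have at most two common points (see \cite[Section 3]{MSW}).

Now let $d\ge3$, and let the spheres have centres $x_0,\dots,x_d$ and radii $\rho_0,\dots,\rho_d$. We may assume that the centres are distinct, since otherwise there is no common point. A line through one of the centres contains at most two common points. Discard the $O(1)$ common points that are collinear with two centres. For each remaining common point $y$, the vectors $y-x_0,\dots,y-x_d$ are pairwise non-parallel. Moreover, at most $2(d+1)^2$ common points $y'$ have $y'-x_j$ parallel to $y-x_i$ for some $i$ and $j$.

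Thus, if the number of common points were large enough in terms of $d$, we could greedily select $q=(d+1)^2+1$ of them so that the $(d+1)q$ unit vectors $(y-x_i)/\rho_i$ are pairwise non-parallel. Their coordinates lie in the field generated by the radii and by the coordinates of the centres and the selected points. This field has transcendence degree at most $(d+1)^2+dq<(d+1)q$, which is impossible for a generic norm.
\end{proof}

For the lower bound we use the following result of Greilhuber, Schildkraut and Tidor.

\begin{thm}[\cite{GST}]\label{thm:GST}
Let $d\ge3$. For most norms on $\R^d$ and every $m$, there are distinct points $x_1,\dots,x_d,y_1,\dots,y_m$ with $\|y_j-x_i\|=1$ for all $i$ and $j$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:isosceles}]
The lower bound for $d=2$ was given in the introduction. For $d\ge3$, we also exclude the meagre set from Theorem \ref{thm:GST}, and apply that theorem with $m=n-d$. Each triple $\{x_i,y_j,y_h\}$ with $j\ne h$ is an isosceles triangle, unless $x_i$ is the midpoint of $y_j$ and $y_h$. This gives at least $d\binom{n-d}2-dn$ triangles.

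For the upper bound, let $P$ be a set of $n\ge2$ points. It suffices to bound the number of wedges in $P$. Let $\mathcal S$ be the set of spheres that are centred at a point of $P$ and meet $P$, so that $|\mathcal S|\le n^2$. For $S\in\mathcal S$, write $s(S)=|S\cap P|$. Assign each wedge to the sphere centred at its apex and passing through its other two points. A sphere $S$ receives at most $\binom{s(S)}2$ wedges, and it receives none if $j(S)=1$.

By Theorem \ref{thm:incidences}, there is a constant $C=C(d)$ such that any $m$ spheres from $\mathcal S$ have at most $C(m+n)\log^2 n$ incidences with $P$. Call $S$ \emph{small} if $s(S)<2C\log^2 n$. If $m$ spheres are not small, and these have $I$ incidences with $P$, then $Cm\log^2 n\le I/2$. Hence
\begin{equation}\label{eq:notsmall}
I=\sum_{S\text{ not small}}s(S)\le2Cn\log^2 n.
\end{equation}
Put $\eps=1/(d+2)$. A sphere that is not small is called \emph{medium} if $s(S)\le n^{1-\eps}$, and \emph{large} otherwise.

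If $j(S)\ge2$, then $s(S)-1\le2j(S)-1\le3(j(S)-1)$. So a small sphere receives $O((j(S)-1)\log^2 n)$ wedges. By Proposition \ref{prop:main} with $X=P$, the small spheres receive $O(n^{3/2}\log^5 n)$ wedges in total. By \eqref{eq:notsmall}, the medium spheres receive $O(n^{2-\eps}\log^2 n)$ wedges.

Again by \eqref{eq:notsmall}, the number $M$ of large spheres is $O(n^\eps\log^2 n)$. Let $h(y)$ be the number of large spheres through $y\in P$. Using the inequality $h\le\kappa+\binom h{\kappa+1}$ and Lemma \ref{lem:common}, we obtain
\[\sum_{S\text{ large}}s(S)=\sum_{y\in P}h(y)\le\kappa n+\sum_{y\in P}\binom{h(y)}{\kappa+1}\le\kappa n+O(M^{d+1})\le\kappa n+O\bigl(n^{1-\eps}\log^{2d+2}n\bigr).\]
Since $\binom{s(S)}2\le\frac n2s(S)$, the large spheres receive at most $\frac\kappa2n^2+O(n^{2-\eps}\log^{2d+2}n)$ wedges. All three error terms are $O(n^{2-1/(d+3)})$, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

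For a typical norm, the largest possible value of $n-\max_{x\in P}D_P(x)$ is $O(n^{2/3}\log^2 n)$, and it is at least $\sqrt n$ when $n$ is a square. We do not know the correct exponent. By the remark after the proof of Proposition \ref{prop:main}, going below $2/3$ would require a better choice of candidate points than the $t$ leftmost ones in an arbitrary direction.

It would also be interesting to remove the logarithms from Proposition \ref{prop:main}. In particular, is $\sum_{x\in P}g(x)=O(n^{3/2})$ for most norms? Similarly, the constructions for Theorem \ref{thm:isosceles} give $\frac\kappa2n^2-O(n)$ triangles, and the true order of the error term there remains open.

Finally, our arguments say nothing about the Euclidean norm, which has infinitely many rational unit vectors and is thus very far from generic. Apart from the lower bound taken from \cite{GST}, however, they use no property of the norm other than genericity. One may ask which weaker lower bounds on the transcendence degree of unit vectors still force a point with $(1-o(1))n$ pinned distances.

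\end{document}
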